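# Equation of State of the One-Dimensional Attractive δ-Potential Bose Gas to All Orders in the Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling equation of state of the one-dimensional attractive Bose gas to all orders, at every fugacity below one. Its first interaction term is the van der Waals term. We prove that the series diverges and find the exact asymptotics of its coefficients, including the constant. Optimally truncated, the series gives the pressure of the metastable gas with an exponentially small error, whose exponent is the barrier for nucleating a bright soliton.

## Introduction.

The Lieb–Liniger model [1] describes cold bosonic atoms in narrow tubes [2], and the bound states of its attractive version have recently been observed [3].

For repulsion, the pressure is given by the Yang–Yang equation [4], which was proved in [5]. Cluster integrals and low-order expansions are treated in [6,7]. Large orders of perturbation theory have been studied for the ground-state energy [8].

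For attraction, the bound states [9] rule out an ordinary thermodynamic limit. Ichikawa, Tsutsui and Yonezawa [10] kept only real rapidities and the first order in the coupling $c$. At high temperature they obtained the van der Waals equation $(P+c\rho^2)=\rho k_BT$. The collapse into a soliton was analyzed in [11,12], with the bound states treated as an ideal mixture. Thermodynamic Bethe equations with strings appear in [13,14], and [14] compares their low orders with perturbation theory.

In this paper we obtain the whole series $p\sim\sum_n p_n(z)c^n$ and the accuracy with which it describes the gas. In units $\hbar=\text{mass}=k_BT=1$, write the fugacity as $z=e^{-\kappa^2/2}$ with $\kappa>0$, and put

$$S=\frac23\kappa^3,\qquad \Delta(\kappa)=\exp\left[\frac{2\kappa}{\pi}\int_{\mathbb R}\frac{\ln\left(1-e^{-(\kappa^2+k^2)/2}\right)}{\kappa^2+k^2}\,dk\right].\tag{1}$$

We prove that

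$$p_n(z)=\frac{\Delta(\kappa)}{\pi}\,\frac{n!}{S^{n+1}}\,[1+o(1)]\qquad(n\to\infty),\tag{2}$$

and that the series gives the pressure of the attractive gas phase up to $O(c^{-1}e^{-S/c})$. We also prove an all-orders expansion for the unrestricted canonical ensemble in the regime of [10]. No string hypothesis is assumed.

The physical picture is the droplet theory of Langer and Fisher [15], and (2) is a formula of Lipatov type [16]. Growth rates of this type were proved for $\phi^4$ theories in [17]. To our knowledge, neither (2) nor the exponential error bound has been obtained before for this gas.

## Cluster Coefficients.

Consider $N$ bosons on a ring of length $L$, with

$$H_N=-\frac12\sum_i\partial_i^2-c\sum_{i<j}\delta(x_i-x_j).$$

Thus $c>0$ is attractive. The temperature is restored by $P=\beta^{-3/2}p(z,c\sqrt\beta)$. Let $g_t$ and $g_t^L$ be the heat kernels of $\frac12\partial_x^2$ on the line and on the ring.

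The Feynman–Kac formula writes $Z_N(L,c)=\operatorname{Tr}e^{-H_N}$ as a sum over permutations and an integral over Brownian bridges $X_i$. The weight is $\prod_{i<j}e^{cV_{ij}}$, where $V_{ij}=\int_0^1\delta(X_i-X_j)\,dt\ge0$.

As in Hill's construction [18], split each factor as $1+(e^{cV_{ij}}-1)$ and call the second term a bond. A *cluster* is a connected component of the graph formed by the bonds and the permutation. The weight factorizes over clusters, so as formal series

$$\sum_Nz^NZ_N=\exp\sum_{m\ge1}z^mB_m(L,c),\tag{3}$$

where $B_m$ is the total weight of a cluster of $m$ particles. For $c\ge0$ all weights are nonnegative.

We write $\varphi(k)=\int\hat\varphi(x)e^{ikx}dx$ and $\|\varphi\|=\int|\hat\varphi|\,dx$. This norm is submultiplicative and dominates $\sup|\varphi|$. The operator $|\partial|$ multiplies $\hat\varphi$ by $|x|$. Let $\mathcal G$ be the algebra of functions with $\int|\hat\varphi|e^{\lambda|x|}dx<\infty$ for all $\lambda$. Put $w=ze^{-k^2/2}$, so that $\|w^j\|=|z|^j$. The symbol $[z^m]$ extracts a Taylor coefficient.

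**Proposition 1.**

(i) *As $L\to\infty$, $B_m/L$ tends to an entire function $b_m(c)=\sum_nb_{m,n}c^n$ with $b_{m,n}\ge0$.*

(ii) *For each $r<1$ there are $C,c_0>0$ such that $\sum_m|b_m(c)|r^m\le C$ when $\operatorname{Re}c\le0$ and $|c|\le c_0$. For real $c$ in this range and $0<z<r$, the pressure is $\sum_mb_mz^m$.*

(iii) *For every complex $c$, we have $b_m=[z^m]\int u\,dk/2\pi$. Here $u$ is the unique formal series in $z$, with coefficients in $\mathcal G$, that solves*

$$e^u=1+w\exp\left(e^{c|\partial|}u\right).\tag{4}$$

*Proof.* (i) Expand $B_m$ in $c$ and fix the collision times. Each term is an integral over the vertices of a connected graph. Its edges carry kernels $g^L_{t_e}$ with $\sum_e t_e=m$. Unfold the ring along a spanning tree and do the Gaussian integrals. The term becomes

$$L\,C\sum_{\mathbf n}e^{-L^2Q(\mathbf n)},\tag{5}$$

with $C>0$ and $Q$ independent of $L$. Here $\mathbf n$ lists the winding numbers of the remaining edges, and $L^2Q$ is the minimum of $\sum_ed_e^2/2t_e$ over the allowed edge displacements $d_e$.

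We have $Q(0)=0$. For $\mathbf n\ne0$, some cycle has total displacement at least $L$, so the Cauchy–Schwarz inequality gives $Q\ge1/2m$. Each Taylor coefficient of $B_m/L$ therefore decreases to its $\mathbf n=0$ part. The convergence is dominated by $B_m(1,|c|)\le Z_m(1,|c|)<\infty$.

(ii) We use Theorem 1 of [19]. It concerns a gas with complex measure $\mu$ and pair factors $1+\zeta$ with $|1+\zeta|\le1$. If $a\ge0$ satisfies

$$\int|\zeta(\omega,\omega')|e^{a(\omega')}d|\mu|(\omega')\le a(\omega),$$

and $\int e^a\,d|\mu|$ is finite, then the cluster expansion converges absolutely and is bounded by $\int e^a\,d|\mu|$.

Apply this to the permutation cycles $\omega$, of length $|\omega|$, with $a=\delta|\omega|$ and $re^\delta<1$. For $\operatorname{Re}c\le0$, $|\zeta|$ is at most $|c|$ times the mutual collision time. By translation invariance, the integral above is at most $|c||\omega|\sum_j(re^\delta)^jg_j^L(0)$. The criterion thus holds for small $|c|$, uniformly in $L\ge1$. Hence $\sum|B_m|r^m\le CL$, and we let $L\to\infty$.

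(iii) For $c<0$, $e^{c|\partial|}$ is convolution with the Lieb–Liniger kernel, and (4) is the Yang–Yang equation. By [5], the pressure is $\int u\,dk/2\pi$, with $u$ its unique bounded solution. For small $z$, the contraction principle in the norm $\|\cdot\|$ shows that this solution is holomorphic in $z$, with $|u|\le C|w|$. Together with (ii), this proves (iii) for small $c<0$.

For arbitrary $c$, equation (4) determines the coefficients of $u$ recursively. Each belongs to $\mathcal G$, contains a Gaussian factor and is entire in $c$. The identity theorem completes the proof. ∎

## String Equations in the Weak Coupling Limit.

For attraction the operator in (4) is unbounded. We remove this difficulty with the standard passage from a Wronskian relation to a $T$-system [20]. Define

$$q=e^{-c|\partial|/2},\qquad [l]_q=\frac{q^{-l}-q^l}{q^{-1}-q},\qquad w_n=w^ne^{c^2(n^3-n)/24},$$

$$G_{nl}=q^{\max(n,l)}[\min(n,l)]_q,\qquad K_{nl}=G_{n+1,l}+G_{n-1,l}.$$

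In $x$-space, $q$ is the number $e^{-c|x|/2}$. The matrix $K$ is symmetric. Its entries are polynomials in $q$ with nonnegative coefficients, and for $|q|\le1$

$$|K_{nl}|\le2l,\qquad|\partial_qK_{nl}|\le4nl.\tag{6}$$

**Proposition 2.** *As formal series in $z$,*

$$\sum_mb_mz^m=\sum_{n\ge1}n\int\Lambda_n\frac{dk}{2\pi},$$

*where the $\Lambda_n$ are determined by*

$$\Lambda_n=\ln\left(1+w_ne^{-\tau_n}\right),\qquad\tau_n=\sum_{l\ge1}K_{nl}\Lambda_l.\tag{7}$$

*Proof.* Split $u=u_++u_-$ according to the sign of $x$. Put $Q_\pm=e^{u_\pm}$ and $F^{[a]}(k)=F(k+iac/2)$, and define

$$T_n=Q_+^{[n]}Q_-^{[-n]}-w_{n+1}Q_+^{[-n-2]}Q_-^{[n+2]}.$$

Equation (4) says that $T_0=1$. We have $w_{n+1}^{[\pm1]}=w_nw^{[\pm(n+1)]}$ and $w_{n+2}=w_nw^{[n+1]}w^{[-n-1]}$. Multiplying out gives

$$T_n^{[1]}T_n^{[-1]}-T_{n+1}T_{n-1}=w_nT_0^{[n+1]}T_0^{[-n-1]}=w_n.$$

Put $t_n=\ln T_n$ and $\Lambda_n=\ln(1+w_ne^{-t_{n+1}-t_{n-1}})$. Then

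$$(q+q^{-1})t_n-t_{n+1}-t_{n-1}=\Lambda_n,\qquad t_0=0,\qquad t_n=q^nu+O(z^{n+1}).$$

At each $x$ and each order in $z$, this difference equation has the unique solution $t_n=\sum_lG_{nl}\Lambda_l$. This gives (7), and taking $n$ large gives $u=\sum_l[l]_q\Lambda_l$. Now evaluate $\hat u$ at $x=0$. ∎

At $c=0$ the solution is explicit:

$$T_n^0=1+w+\dots+w^n,\qquad\theta_n=\frac{w^n}{(T_n^0)^2},\qquad\Lambda_n^0=-\ln(1-\theta_n).$$

It satisfies $\sum_nn\Lambda_n^0=u_0:=-\ln(1-w)$. Expansion in powers of $w$ shows that, for $|z|\le r<1$,

$$\|\theta_n\|+\|\Lambda^0_n\|\le Cr^n,\qquad\||\partial|\Lambda_n^0\|\le Cnr^n.\tag{8}$$

Now set $w_n=0$ for $n>M$ in (7). Call the solution $\Lambda^{(M)}$ and its pressure $p^{(M)}$. Let $X$ be the sequence space with norm $\sum n|y_n|$, and let $\mathcal X=L^1(\mathbb R;X)$, with norm $\sum n\|y_n\|$.

**Proposition 3.** *Suppose $s:=re^{\gamma^2/24}<1$. Let $c\to0$ and $M\to\infty$ with $\operatorname{Re}c\ge0$ and $|c|M\le\gamma$. Then, eventually, $\Lambda^{(M)}$ and $p^{(M)}$ are holomorphic and uniformly bounded in $|z|<r$. Moreover, $\Lambda^{(M)}\to\Lambda^0$ in $\mathcal X$, uniformly on this disc.*

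*Proof.* **Step 1.** Regard $w$ and $q$ as numbers with $|w|<1$ and $|q|\le1$. We show that $\sigma(w,q)=1+\theta(w)K(q)$ is invertible on $X$, where $\theta$ is the diagonal matrix with entries $\theta_n$. By (6), $\theta K$ is compact, so injectivity suffices. For $q=0$ we have $K=0$.

Let $q\ne0$ and $\sigma y=0$, and put $d_n=\sum_lG_{nl}y_l$. Then $d_0=0$ and

$$(q+q^{-1})(T_n^0)^2d_n=T^0_{n+1}T^0_{n-1}(d_{n+1}+d_{n-1}),\tag{9}$$

$$d_{n+1}-qd_n=\sum_{l>n}q^{l-n}y_l\longrightarrow0.\tag{10}$$

No $T_n^0$ vanishes, so (9) determines $d$ from $d_1$.

To solve (9), put $W_n(q)=\sum_{l=0}^nw^lq^{2l-n}$. Summing the geometric series gives

$$W_{n+1}T^0_{n-1}+W_{n-1}T^0_{n+1}-(q+q^{-1})W_nT^0_n=-w^n(q^{n+1}+q^{-n-1}).$$

The right side is invariant under $q\to1/q$. Hence (9) is solved by $\phi_n=U_n/T_n^0$, where

$$U_n=\frac{W_n(q)-W_n(1/q)}{q^{-1}-q}=\sum_{l=0}^nw^l[n-2l]_q.$$

The last expression also covers $q=\pm1$. Since $\phi_0=0$ and $\phi_1\neq0$, $d$ is a multiple of $\phi$.

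Use $[j+1]_q-q[j]_q=q^{-j}$, together with $q^nU_n=O(n)$ and $1/T_n^0=1-w+O(|w|^n)$. These give

$$q^n(\phi_{n+1}-q\phi_n)\longrightarrow\frac{1-w}{1-wq^2}\ne0.$$

By (10) the multiple is zero. Thus $d=0$ and $y=0$.

**Step 2.** Both $\sigma$ and $\sigma^{-1}$ are holomorphic in $w$, with values in the Lipschitz operator-valued functions of $q$. To any such symbol $a=\sum_jw^ja_j(q)$, associate the operator

$$\operatorname{Op}(a)=\sum_jw(k)^ja_j\left(e^{-c|\partial|/2}\right)$$

on $\mathcal X$. In $x$-space, $w^l$ is convolution with $z^lg_l$, and $e^{-c|x|/2}$ has Lipschitz constant at most $|c|/2$. The commutator of $w^l$ with $a_j$ therefore has norm at most $|c|r^l\sqrt l\operatorname{Lip}(a_j)$.

Cauchy estimates on a circle of radius between $r$ and $1$ now give $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(ab)+O(|c|)$. Hence $\operatorname{Op}(\sigma)=1+\theta K$ has a uniformly bounded inverse for small $c$.

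**Step 3.** Put

$$y=\Lambda^{(M)}-\Lambda^0,\qquad \eta_n=e^{c^2(n^3-n)/24}\mathbf 1_{n\le M},\qquad e_n=\sum_l[K_{nl}(q)-K_{nl}(1)]\Lambda_l^0.$$

The truncated equations read $y=\mathcal F(y)$, where

$$\mathcal F_n(y)=\ln\left[1+\theta_n\left(\eta_ne^{-e_n-(Ky)_n}-1\right)\right].$$

By (6) and (8), we have $\|e_n\|\le C\min(1,n|c|)$, $\|(Ky)_n\|\le2\|y\|_{\mathcal X}$ and $|\eta_n|\|\theta_n\|\le Cs^n$. Dominated convergence gives $\sum_nn\|\theta_n(\eta_ne^{-e_n}-1)\|\to0$. On a fixed small ball, therefore,

$$\mathcal F(0)\to0,\qquad\|\mathcal F'(y)+\theta K\|\le o(1)+C\|y\|_{\mathcal X}.$$

It follows that $y\mapsto(1+\theta K)^{-1}[\mathcal F(y)+\theta Ky]$ is a contraction on a sufficiently small ball. Its fixed point tends to zero and is holomorphic in $z$. Its Taylor series is the unique formal solution.

Finally, $|w_ne^{-\tau_n}|\le Cs^ne^{-k^2/2}$ for $n\le M$, and $\Lambda_n^{(M)}$ is bounded. Hence $|\Lambda_n^{(M)}(k)|\le Cs^ne^{-k^2/2}$, which bounds $p^{(M)}$. ∎

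We next extract $b_m$. Take $M=\lfloor m/2\rfloor$, and multiply $w_n$ by a parameter $\lambda$ for $n>M$. Terms of order $z^m$ are at most linear in $\lambda$. Let a prime denote $\partial_\lambda$ and a dot $z\partial_z$, both at $\lambda=0$. Differentiating (7) gives

$$\Lambda_n'(n-\dot\tau_n)=\begin{cases}-(K\Lambda')_n\dot\Lambda_n,&n\le M,\\ z\partial_z(w_ne^{-\tau_n}),&n>M.\end{cases}$$

Sum over $n$ and integrate over $k$. The terms $\langle\Lambda',K\dot\Lambda\rangle$ and $\langle K\Lambda',\dot\Lambda\rangle$ cancel because $K$ is symmetric. We obtain the exact formula

$$b_m=[z^m]p^{(M)}+m\sum_{n=M+1}^me^{c^2(n^3-n)/24}\int\frac{dk}{2\pi}\,e^{-nk^2/2}\,[z^{m-n}]e^{-\tau_n},\tag{11}$$

where now $\tau=K\Lambda^{(M)}$.

Put $c=\gamma e^{i\vartheta}/m$, with $\gamma\in[\gamma_0,1.1\gamma_0]$ and $|\vartheta|\le\pi/2$. Proposition 3 applies with $r=e^{-\gamma_0^2/48}$, since $|c|M\le0.55\gamma_0$. By Cauchy's estimate, the first term of (11) is $O(e^{m\gamma^2/48})$. The term with $n=m-j$ is at most

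$$C\sqrt m\,\exp\left[\frac{n^3\operatorname{Re}c^2}{24}+\frac{j\gamma^2}{48}\right].\tag{12}$$

Since $n>m/2$ and $m^3-n^3\ge jm^2$,

$$n^3\operatorname{Re}c^2\le m\gamma^2\left(1-\tfrac14\sin^2\vartheta\right)-j\gamma^2.$$

Summing (12) gives the bound (14) below for $|\vartheta|\le\pi/2$. For the other angles, (14) follows from Proposition 1(ii) with the same $r$.

Now let $m\to\infty$ and $\vartheta\to0$, along a sequence on which $\gamma$ converges. After division by $\sqrt m\,|e^{c^2m^3/24}|$, the bound (12) is at most $Ce^{-j\gamma^2/96}$, and the first term of (11) tends to zero. We may therefore take the limit at fixed $j$.

For fixed $l$ and $x$, we have $K_{m-j,l}\to2le^{-\gamma|x|/2}$. Proposition 3 then gives

$$\tau_{m-j}\longrightarrow\tau_\infty:=2e^{-\gamma|\partial|/2}u_0$$

in norm, uniformly in $z$. The Gaussian in (11) concentrates at $k=0$. The exponential prefactor, divided by $e^{c^2m^3/24}$, tends to $e^{-j\gamma^2/8}$.

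The sum over $j$ thus evaluates $e^{-\tau_\infty}$ at $k=0$ and $z=e^{-\gamma^2/8}$. Since $e^{-\gamma|\partial|/2}$ is convolution with the Poisson kernel, this value is $\Delta(\gamma/2)$.

We also need a bound valid for all $c\ge0$. Take $M=m$ and $|z|\le r_0e^{-c^2m^2/24}$, with $r_0$ a small absolute constant. Then $\|w_n\|\le r_0^n$ for $n\le m$, and by (6) the truncated system (7) is a contraction on the unit ball of $\mathcal X$. Hence $b_m\le Cr_0^{-m}e^{c^2m^3/24}$.

This gives (15) below when $cm$ is large. For $cm$ in a compact subset of $(0,\infty)$, (15) follows from (14). For small $cm$, it then follows because $b_m$ increases with $c$. We have proved the following theorem.

**Theorem 1.** *Let $c=\gamma e^{i\vartheta}/m$, with $\gamma$ in a compact subset of $(0,\infty)$. As $m\to\infty$ and $\vartheta\to0$, uniformly in $\gamma$,*

$$b_m(c)=\sqrt{\frac m{2\pi}}\,e^{c^2m^3/24}\,[\Delta(\gamma/2)+o(1)].\tag{13}$$

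*For all $|\vartheta|\le\pi$,*

$$|b_m(c)|\le C\sqrt m\,\exp\left[\frac{m\gamma^2}{24}\left(1-\frac{\vartheta^2}{20}\right)\right].\tag{14}$$

*For each $\delta>0$, and all $m\ge1$ and $c\ge0$,*

$$b_m(c)\le C_\delta\exp\left[\delta m+(1+\delta)\frac{c^2m^3}{24}\right].\tag{15}$$

The ideal mixture of [11] corresponds to replacing $\Delta$ by $1$. The factor $\Delta$ is the thermal determinant associated with the atom–soliton phase shift $-4\arctan(k/\kappa)$ used there.

## Equation of State.

From now on $z=e^{-\alpha}$, with $\alpha=\kappa^2/2$, and estimates are uniform on compact subsets of $0<z<1$. Define

$$p_n(z)=\sum_mb_{m,n}z^m,\qquad R_m=\sqrt{\frac{12\nu}{m^3}},\qquad A_\nu=\sum_mz^mR_m^{-\nu}b_m(R_m),$$

for real $\nu>0$. Note that $R_m^2m^3/24=\nu/2$.

We first evaluate $A_\nu$ for large $\nu$. Put $m_\nu=3\nu/2\alpha$ and $t=m/m_\nu$. By (15), the $m$th term is at most

$$C_\delta\left(\frac e{12\nu}\right)^{\nu/2}m_\nu^{3\nu/2}e^{-3\nu/2}\,\exp\left[\frac{3\nu}2(\ln t-t+1)+\delta\left(m+\frac\nu2\right)\right].$$

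Given $\epsilon>0$, a small $\delta$ makes the region $|t-1|>\epsilon$ exponentially negligible.

In the remaining window (13) applies, and $mR_m/2=\kappa/\sqrt t$. Letting $\epsilon\to0$ after $\nu\to\infty$, and using Stirling's formula, we find

$$A_\nu\sim\frac{\Delta(\kappa)}{\sqrt{2\pi}}\left(\frac e{12\nu}\right)^{\nu/2}\frac{\Gamma\left(\frac{3\nu+3}2\right)}{\alpha^{(3\nu+3)/2}}\sim2\sqrt2\,\Delta(\kappa)\,\frac\nu S\left(\frac\nu{eS}\right)^\nu.\tag{16}$$

Take $\nu=n$. Positivity gives $b_{m,n}\le R_m^{-n}b_m(R_m)$, so the same window dominates $p_n$. In that window, use Cauchy's formula on $|c|=R_m$. The exponent supplied by (13) is

$$\frac n2e^{2i\vartheta}-in\vartheta=\frac n2-n\vartheta^2+O(n|\vartheta|^3),$$

and (14) justifies dominated convergence in the variable $\sqrt n\,\vartheta$. Hence $b_{m,n}\sim R_m^{-n}b_m(R_m)/\sqrt{4\pi n}$. It follows that $p_n\sim A_n/\sqrt{4\pi n}$, which is (2).

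Next let $\operatorname{Re}c\le0$ and $|c|\le c_0$. Take $\nu=d$, an integer, and use Proposition 1(ii) with $r=e^{-\alpha/2}$. We claim that

$$\Big|b_m(c)-\sum_{n<d}b_{m,n}c^n\Big|\le(|c|/R_m)^d\left[b_m(R_m)+Ce^{\alpha m/2}\right].$$

For $|c|\le R_m$, bound the tail of the Taylor series by positivity. For $|c|>R_m$, bound $b_m(c)$ and the polynomial separately.

Multiplying by $z^m$ and summing gives a remainder of at most $C^{d+1}d!\,|c|^d$. By the Nevanlinna–Sokal theorem [21], a holomorphic function with such remainders on a disc tangent to the imaginary axis at $0$ is the Borel sum of its series. We arrive at the following theorem.

**Theorem 2.** *For every $0<z<1$, the coefficients $p_n(z)$ obey (2). In particular, the series diverges for every $c\ne0$. For small repulsive coupling it is Borel summable to the Yang–Yang pressure.*

We now turn to $c>0$. By (13), the weight $z^mb_m$ has exponent $-\alpha m+c^2m^3/24$. This is smallest at $m=2\kappa/c$, where it equals $-S/c$. Beyond this size, larger clusters are favored.

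As in droplet theory, we define the gas phase by discarding all configurations that contain a cluster larger than $M_*=\lfloor2\kappa/c\rfloor$. For $N\le M_*$ nothing is discarded. By (3) and Proposition 1(i), this ensemble has a thermodynamic limit at fixed $c$, with pressure and density

$$p_*=\sum_{m\le M_*}b_mz^m,\qquad\rho_*=\sum_{m\le M_*}mb_mz^m.$$

The precise cutoff is immaterial. By (13), replacing it by $\gamma/c$, with any fixed $0<\gamma<2\sqrt3\,\kappa$, changes these sums by exponentially small amounts.

Choose $\nu=S/c$. Then $c\le R_m$ exactly when $m\le M_*$, and

$$p_*-\sum_{n\le\nu}p_nc^n=\Bigg(\sum_{m\le M_*,\ n>\nu}-\sum_{m>M_*,\ n\le\nu}\Bigg)z^mb_{m,n}c^n.$$

In both sums, $c^n\le(c/R_m)^\nu R_m^n$. The difference is therefore at most $c^\nu A_\nu$ in modulus, and (16) applies. An extra factor $m$ in these sums costs a factor $O(\nu)$. This gives our main result.

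**Theorem 3.** *As $c\downarrow0$, the pressure of the attractive gas phase satisfies*

$$\Big|p_*-\sum_{n\le S/c}p_n(z)c^n\Big|\le\left[2\sqrt2\,\Delta(\kappa)+o(1)\right]\frac{e^{-S/c}}c.\tag{17}$$

*The density satisfies $\rho_*=\sum_{n\le S/c}z\partial_zp_n\,c^n+O(c^{-2}e^{-S/c})$.*

By (2) and (13), the last term retained in either sum in (17) has order $c^{-1/2}e^{-S/c}$. The exponent $S$ is thus optimal: moving either cutoff by one unit already causes a change of that size. By (2), stopping at any fixed order $d$ leaves an error $O(c^{d+1})$.

All coefficients can be computed by quadratures. Write (4) as

$$u=-\ln\left\{1-w\exp\left[(e^{c|\partial|}-1)u\right]\right\},$$

and expand $u=\sum_nu_nc^n$, so that $p_n=\int u_n\,dk/2\pi$. With $f=w/(1-w)$ and $h=|\partial|u_0$,

$$u_1=fh,\qquad u_2=f|\partial|u_1+\tfrac12f|\partial|^2u_0+\tfrac12f(1+f)h^2.$$

Let $\rho_0=\hat f(0)$ be the ideal-gas density. Since $x\hat u_0=-\hat f'$, we get $p_1=\rho_0^2$. Since $z\partial_zu_0=f$, we get

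$$p_2=\tfrac12z\partial_z\int\left(fh^2+\tfrac12k^2f^2\right)\frac{dk}{2\pi}.$$

The function $F=kf-ih$ is holomorphic and decaying in the upper half-plane, with $F(0)=-2i\rho_0$. The principal-value integral of $F^3/k$ yields

$$\int fh^2\frac{dk}{2\pi}=\frac43\rho_0^3+\frac13\int k^2f^3\frac{dk}{2\pi}.$$

After an integration by parts,

$$p_2=2\rho_0^2\,z\partial_z\rho_0+J,\qquad J=\int\left(\frac{f^2}4+\frac{f^3}6\right)\frac{dk}{2\pi}.$$

Regard $p_0$ and $J$ as functions of the ideal-gas density. Eliminating $z$ then gives

$$P+c\rho^2=p_0(\rho)-c^2\left[\rho J'(\rho)-J(\rho)\right]+O(c^3).\tag{18}$$

In the Maxwell–Boltzmann limit $p_0\simeq\rho$, and the first order is the equation of [10]. The next term then becomes $-\frac{\sqrt\pi}4c^2\rho^2$.

Finally, we treat the unrestricted canonical ensemble in the regime $cL\ll1$ of [10]. Let $\rho=N/L$ lie in a compact subset of $(0,\infty)$. Choose $z_1<1$ above the corresponding ideal-gas fugacities, and choose $\epsilon\le1/2$ with $z_1e^{2\epsilon}<1$. Assume $0\le cN\le\epsilon$.

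On the unit circle, $|\psi(x)|^2\le\lambda\|\psi'\|_2^2+(1+1/\lambda)\|\psi\|_2^2$. Taking $\lambda=1/2cm$ gives

$$H_m\ge-\tfrac14\sum_i\partial_i^2-\tfrac12cm^2-c^2m^3.$$

The bosonic trace of $\exp(\frac14\sum\partial_i^2)$ is bounded uniformly in $m$. Hence, for $cm\le\epsilon$,

$$b_m(c)\le B_m(1,c)\le Z_m(1,c)\le Ce^{\epsilon m}.\tag{19}$$

Put $E_m=B_m-Lb_m$. From (5) and $Q\ge1/2m$, for $L\ge2$,

$$|E_m|+|\partial_LE_m|\le CLe^{-L^2/4m}B_m(1,c).$$

Thus $\sum_{m\le N}(|E_m|+|\partial_LE_m|)z_1^m=O(e^{-\eta L})$ for some $\eta>0$.

By positivity and (19) at coupling $\epsilon/m$, the Taylor remainder of $b_m$ after order $d$ is at most $C_d(cm)^{d+1}e^{\epsilon m}$. Uniformly on $|z|\le z_1$, therefore,

$$\tilde p(z):=\sum_{m\le N}b_mz^m=\sum_{n\le d}p_n(z)c^n+O(L^{-d-1}).$$

By (3), the canonical pressure is

$$P_N=\partial_L\ln Z_N=\frac{\oint[\tilde p+O(e^{-\eta L})]\,e^{L\tilde p+O(e^{-\eta L})}z^{-N-1}dz}{\oint e^{L\tilde p+O(e^{-\eta L})}z^{-N-1}dz}.$$

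Integrate over the circle through the positive solution $z_s$ of $z\tilde p'(z)=\rho$. Since $b_m\ge0$,

$$\operatorname{Re}\tilde p(z_se^{i\varphi})\le\tilde p(z_s)-b_1z_s(1-\cos\varphi),\qquad b_1=(2\pi)^{-1/2}.$$

The saddle is thus nondegenerate and dominant. Laplace's method gives $P_N=\tilde p(z_s)$ plus a complete expansion in $1/L$, whose coefficients are smooth functions of $z_s$ and the derivatives of $\tilde p$ there. Inserting the expansion of $\tilde p$ proves the following theorem.

**Theorem 4.** *For $\rho=N/L$ in a compact subset of $(0,\infty)$, there is $\epsilon_0>0$ such that, for $0\le cL\le\epsilon_0$ and every $d$,*

$$P_N=\sum_{i+j\le d}P_{ij}(\rho)\,c^iL^{-j}+O(L^{-d-1})\qquad(L\to\infty).$$

*The series $\sum_iP_{i0}c^i$ is the equation of state of Theorem 3 with $z$ eliminated. In particular, $P_N(c)-P_N(0)=-c\rho^2+O(L^{-2})$.*

## Conclusion and Discussions.

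We have found the asymptotic weight of a large cluster (Theorem 1) and the large-order behavior of the pressure series (Theorem 2). These give the equation of state of the attractive gas phase with optimal exponential accuracy (Theorem 3). In the regime of [10], the same series describes the full Gibbs state, with all bound states included (Theorem 4).

Formula (2) admits an independent check. As $z\to1$, we have $\Delta\simeq4\kappa^4$, so its right side becomes $(6\kappa/\pi)\,n!\,(3/2\kappa^3)^n$. In this limit the gas is described by a classical complex field, whose transfer operator is the $O(2)$ quartic oscillator. The expression agrees with the known large-order law of that oscillator [22], including the constant.

For experiments, put $c=2\hbar^2/(m_{\rm at}a_{\rm 1D})$ [23], where $m_{\rm at}$ is the atomic mass. The dimensionless coupling is then $\sqrt{2/\pi}\,\lambda_T/a_{\rm 1D}$, with $\lambda_T$ the thermal wavelength. At fixed fugacity, Theorem 3 therefore requires $a_{\rm 1D}\gg\lambda_T$, whatever the length of the system. The corresponding condition in [10] is $a_{\rm 1D}\gg L$.

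Our results are static, and we have not proved that $e^{S/c}$ controls the lifetime of the gas under a thermalizing dynamics. The estimates are also not uniform as $z\to1$, where the barrier $S/c$ ceases to be large.
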